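# The profile polytope of $t$-intersecting families and weighted sums of sizes of cross-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_1,\dots,t_d$ be integers of the same parity. Suppose that families $\mathcal F_i\subseteq\binom{[n]}{k_i}$ satisfy $|A\cap B|\ge (t_i+t_j)/2$ whenever $A\in\mathcal F_i$ and $B\in\mathcal F_j$. We determine the maximum of $\sum_i w_i|\mathcal F_i|$ for arbitrary non-negative weights, provided that $n\ge 4(2k_i-t_i+1)$ for all $i$. If every $t_i$ is positive, then $n>2k_i-t_i$ suffices. As a consequence, we determine the whole profile polytope of $t$-intersecting subfamilies of $2^{[n]}$ for $t\ge 3n/4+1$, which solves a problem of Katona in this range. The proof shows that optimal families can be chosen to be Boolean combinations of Frankl families, and then selects a single kernel by Helly's theorem for intervals.

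## 1 Introduction

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, and put $[n]=[1,n]$. The family of all $k$-subsets of $[n]$ is $\binom{[n]}{k}$. A family $\mathcal F$ is *$t$-intersecting* if any two of its members, not necessarily distinct, share at least $t$ elements.

For $t\le m\le n$ with $m\equiv t\pmod 2$, and for $t\le r\le (n+t)/2$, define
$$\mathcal K(m,r)=\Big\{F\subseteq[n]: |F|\ge r,\ |F\cap[m]|\ge \tfrac{m+t}{2}\Big\}\cup\Big\{F\subseteq[n]:|F|\ge n+t-r\Big\}.$$
These families are $t$-intersecting. Those with $r=t$ are the *Frankl families*, and we call $[m]$ the *kernel*. Katona [11] proved that the Frankl family with the largest kernel is a largest $t$-intersecting subfamily of $2^{[n]}$. For a single level, the line of work begun by Erdős, Ko and Rado [4] was completed by Ahlswede and Khachatrian.

**Theorem 1** ([2]). *Let $1\le t\le k$ and $n>2k-t$. Every $t$-intersecting family $\mathcal F\subseteq\binom{[n]}k$ satisfies $|\mathcal F|\le\max_m\big|\mathcal K(m,t)\cap\binom{[n]}k\big|$.*

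Both results maximize a linear function of the *profile* $(f_0,\dots,f_n)$ of a family, where $f_k$ is the number of its members of size $k$. The convex hull of the profiles of all $t$-intersecting families is the *profile polytope*. An extreme point is *essential* if no other extreme point dominates it coordinatewise. Knowing these points amounts to knowing the heaviest $t$-intersecting family for every permutation-invariant measure. P. L. Erdős, Frankl and Katona settled the case $t=1$.

**Theorem 2** ([5]). *For $t=1$, every essential extreme point is the profile of some $\mathcal K(1,r)$.*

The general case is the first open problem in Katona's survey of Theorem 1.

**Problem 3** ([12]). *Find the essential extreme points for $t>1$.*

Various special weights have been treated. Bey and Engel [3] applied the methods of [2] to weighted problems, and Filmus [6] solved the $p$-biased case. Gu and Wu [9] recently settled the case of sets of bounded size, confirming a conjecture from [1]. Kupavskii and Shubin [13] gave a short common proof for the uniform and biased ($p\le1/2$) measures, which extends to multiply intersecting families.

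A related line of research concerns sums of sizes of two cross-intersecting families, one of which is $t$-intersecting. It was started by Frankl [8] and continued by Wu, Feng and Li [15] and by Jia, Xiang, Xiao and Zhang [10], who also prescribe a subfamily.

We study a system of constraints that contains both kinds of intersection condition. Fix $n\ge1$, integers $k_1,\dots,k_d\in[0,n]$, and integers $t_1,\dots,t_d$ of the same parity. The $t_i$ may be zero or negative. Families $\mathcal F_i\subseteq\binom{[n]}{k_i}$ are *compatible* if
$$|A\cap B|\ge\frac{t_i+t_j}{2}\qquad\text{for all } i,j\in[d],\ A\in\mathcal F_i,\ B\in\mathcal F_j,$$
including $i=j$. For $t\ge2$, the intersection conditions of [8, 10, 15] are the case $(t_1,t_2)=(t,2-t)$. Problem 3 becomes another special case after taking complements.

Let $M=\{m\in[0,n]:m\equiv t_1\pmod 2\}$. For $m\in M$ and an integer $\tau\ge0$, put
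$$\mathcal A_i(m)=\Big\{A\in\binom{[n]}{k_i}:|A\cap[m]|\ge\frac{m+t_i}2\Big\},\qquad
\mathcal B_i(m,\tau)=\begin{cases}\emptyset,& t_i>\tau,\\ \mathcal A_i(m),&-\tau<t_i\le\tau,\\ \binom{[n]}{k_i},& t_i\le-\tau.\end{cases}$$
The families $\mathcal A_i(m)$ are compatible, and so are the families $\mathcal B_i(m,\tau)$. We can now state the main theorem.

**Theorem 4.** *Suppose that $n\ge4(2k_i-t_i+1)$ for all $i$. Then, for all $w_1,\dots,w_d\ge0$, the maximum of $\sum_i w_i|\mathcal F_i|$ over compatible families equals*
$$\max_{m\in M,\ \tau\ge0}\ \sum_{i=1}^d w_i|\mathcal B_i(m,\tau)|.$$

The condition on $n$ is linear and depends neither on $d$ nor on the weights. For large $t_i$ it reaches far below the threshold $(t_i+1)(k_i-t_i+1)$ at which $t_i$-stars become optimal.

**Corollary 5.** *Let $3n/4+1\le t\le n$. For any non-negative weights depending only on the size of a set, some $\mathcal K(m,r)$ is a heaviest $t$-intersecting subfamily of $2^{[n]}$. Every essential extreme point is the profile of some $\mathcal K(m,r)$, and every extreme point arises from such a profile by replacing some coordinates with zero.*

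If every family is required to be intersecting, the factor $4$ is unnecessary.

**Theorem 6.** *Suppose that $t_i\ge1$ and $n>2k_i-t_i$ for all $i$. Then, for all $w_1,\dots,w_d\ge0$, the maximum of $\sum_i w_i|\mathcal F_i|$ over compatible families equals $\max_{m\in M}\sum_i w_i|\mathcal A_i(m)|$.*

Thus one kernel serves all the families, although their uniformities and intersection parameters differ. Theorem 1 is the case $d=1$, and we do not use it in the proof.

We conjecture that Corollary 5 holds for every $t$, but we have not proved this. For $2\le t<3n/4+1$, Theorem 6 covers only weights supported below level $(n+t)/2$. We do not classify all optimal families or treat prescribed subfamilies.

**Proof Overview and New Techniques.** We use shifting and Frankl's encoding of sets as lattice paths [7]. As in the generating set method [2], we compare two opposite local modifications of an optimal solution. Opposite choices for large and small initial segments also drive the projection argument in [13].

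The new point is that such modifications can be made at every coordinate and for all families at once, except where they would change the sign of a path. Repeating them gives an optimal solution in which membership depends only on signs. This plays the role that normality plays in [10, 14].

Helly's theorem for intervals then provides a kernel, and a reflection proves Theorem 6. For Theorem 4, we show that a family attaining a given proportion of its Frankl bound excludes at least the corresponding proportion of sets from each family with $t_j\le0$ that it constrains. This allows us to choose $\tau$ at random.

**Paper Organization.** Section 2 introduces paths and sign sets, and states the two main lemmas. They are proved in Section 3. Section 4 deduces the theorems and the corollary. The binomial estimates are in the Appendix.

## 2 Preliminary Results

Throughout, $n$, the $k_i$, the $t_i$ and the weights are fixed. A compatible tuple is *optimal* if it maximizes $\sum_i w_i|\mathcal F_i|$.

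### 2.1 Left-Compressed Families and Paths

A *path* is a function $z:[0,n]\to\mathbb Z$ with steps $\pm1$ such that $z(\ell)$ is odd exactly when $\ell\in M$. We also use paths on subintervals of $[0,n]$. Paths are ordered pointwise. The negative of a path is a path, and so are the pointwise maximum and minimum of two paths.

To a set $A\in\binom{[n]}{k_i}$, regarded as a possible member of $\mathcal F_i$, assign the path
$$z_A(\ell)=2|A\cap[\ell]|-\ell-t_i+1 .$$
This identifies $\binom{[n]}{k_i}$ with the set of paths from $1-t_i$ to $2k_i-t_i+1-n$, which we call paths of *type $i$*. Under this identification, $\mathcal A_i(m)$ consists of the paths of type $i$ with $z(m)>0$.

A family is *left-compressed* if it is closed under replacing an element of a member by a smaller element outside that member. Equivalently, it is an up-set among the paths of its type. Shifting all families simultaneously preserves their sizes and the intersection conditions [7]. Hence there is an optimal tuple of left-compressed families.

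The following criterion is standard; see [7].

**Lemma 7.** *Left-compressed families $\mathcal F_1,\dots,\mathcal F_d$ are compatible if and only if there are no $z\in\mathcal F_i$ and $z'\in\mathcal F_j$ with $z+z'\le0$ everywhere.*

*Proof.* Put $t_{ij}=(t_i+t_j)/2$. The inequality $z_A+z_B\le0$ says that
$$|A\cap[\ell]|+|B\cap[\ell]|\le \ell+t_{ij}-1\qquad\text{for all }\ell\in[0,n].\tag{1}$$
If (1) fails for some $\ell$, then $|A\cap B|\ge t_{ij}$.

Conversely, suppose that the families are compatible and some pair satisfies (1). Choose such a pair with the smallest sum of elements. Taking $\ell=0$ gives $t_{ij}\ge1$. Let $x$ be the $t_{ij}$-th smallest element of $A\cap B$. By (1) with $\ell=x$, some $y<x$ lies outside $A\cup B$. For $y\le\ell<x$, the left side of (1) is at most $(\ell-1)+(t_{ij}-1)$. So (1) still holds after replacing $x$ by $y$ in $A$, contrary to the choice of the pair. ∎

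### 2.2 Sign Sets and Sign-Normal Families

The *sign set* of a path is
$$P(z)=\{m\in M:z(m)>0\}.$$
We call a tuple *sign-normal* if each $\mathcal F_i$ is left-compressed and membership of a path of type $i$ in $\mathcal F_i$ depends only on its sign set. In particular, $\mathcal F_i$ is then a Boolean combination of the families $\mathcal A_i(m)$.

Our first main lemma needs no assumption on $n$. It is proved in Section 3.1.

**Lemma 8.** *There is an optimal tuple that is sign-normal.*

For such a tuple, the intersection conditions pass to the sign sets.

**Lemma 9.** *Suppose that $n>2k_i-t_i$ for all $i$, and let $\mathcal F_1,\dots,\mathcal F_d$ be compatible and sign-normal. If $t_i\ge1$ and $t_i+t_j\ge2$, then $P(z)\cap P(z')\ne\emptyset$ for all $z\in\mathcal F_i$ and $z'\in\mathcal F_j$.*

*Proof.* For $P\subseteq M$, let $\eta_P$ be the path that equals $1$ on $P$, $-1$ on $M\setminus P$, and $0$ elsewhere. For a path $\zeta$ with $\zeta(n)\le0$, put
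$$\hat\zeta(\ell)=\min\Big\{\zeta(\ell),\ \max\{\eta_{P(\zeta)}(\ell),\ \zeta(0)-\ell\}\Big\}.$$
This path has the same endpoints and the same sign set as $\zeta$. Hence $\hat z\in\mathcal F_i$ and $\hat z'\in\mathcal F_j$.

Since $z(0)\le0$, we have $z(0)-\ell\le\eta_{P(z)}(\ell)$ for all $\ell$. Therefore
$$\hat z(\ell)\le\min\{\eta_{P(z)}(\ell),\ z(0)+\ell\},\qquad \hat z'(\ell)\le\max\{\eta_{P(z')}(\ell),\ z'(0)-\ell\}.$$
Now $z(0)+z'(0)=2-t_i-t_j\le0$. If the two sign sets were disjoint, then also $\eta_{P(z)}+\eta_{P(z')}\le0$. This would give $\hat z+\hat z'\le0$, contradicting Lemma 7. ∎

For $b,c\in M$ with $b\le c$, we say that $\mathcal H\subseteq 2^M$ *spans* $[b,c]$ if every $P\in\mathcal H$ is non-empty and satisfies $\min P\le b$ and $\max P\ge c$.

**Lemma 10.** *Let $\Omega$ be the set of paths from $-u$ to $-v$, where $u,v\ge0$. Let $\Omega(b,c)$ consist of those having a zero before $b$ and a zero after $c$.*

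1. *Exactly $\frac12|\Omega(c,c)|$ paths in $\Omega$ are positive at $c$.*
2. *If $\mathcal H$ is intersecting and spans $[b,c]$, then at most $\frac12|\Omega(b,c)|$ paths in $\Omega$ have their sign set in $\mathcal H$.*

*Proof.* Negate a path between its first and last zeros. This involution splits $\Omega(b,c)$ into pairs, which we call *reflection pairs*. The two paths of a pair have disjoint sign sets, and exactly one of them is positive at $c$.

Every path of $\Omega$ that is positive at $c$ lies in $\Omega(c,c)$, which proves (1). Every path of $\Omega$ with sign set in $\mathcal H$ lies in $\Omega(b,c)$, and each pair contains at most one such path. This proves (2). ∎

### 2.3 A Combinatorial Inequality

The second main lemma compares paths ending far below zero with paths ending far above zero. It is the only step that uses the factor $4$ in Theorem 4, and it is proved in Section 3.2.

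**Lemma 11.** *Let $\mathcal H\subseteq2^M$ be intersecting and closed under taking supersets. Suppose that $\mathcal H$ spans $[b,c]$ and contains $M\cap[b,n]$. Let $u\ge u'\ge1$ and $v,v'\ge3n/4$. Denote by $\Omega$ the set of paths from $-u$ to $-v$, and by $\Omega'$ the set of paths from $-u'$ to $v'$. Put*
$$\begin{aligned}p&=|\{z\in\Omega:P(z)\in\mathcal H\}|,& q&=|\{z\in\Omega:z(c)>0\}|,\\ p'&=|\{z\in\Omega':P(z)\in\mathcal H\}|,& q'&=|\{z\in\Omega':z(c)>0\}|.\end{aligned}$$
*Then $pq'\le p'q$.*

Its proof uses the following well-known coupling.

**Lemma 12.** *Let $z$ and $z'$ be uniformly random paths on $[0,c]$ with prescribed endpoints satisfying $z(0)\le z'(0)$ and $z(c)\le z'(c)$. Then they can be coupled so that $z\le z'$.*

*Proof.* Generate both paths step by step. At time $\ell$, the path $z$ steps up with probability
$$\frac12+\frac{z(c)-z(\ell)}{2(c-\ell)},$$
and similarly for $z'$. If $z(\ell)=z'(\ell)$, we can therefore make $z'$ step up whenever $z$ does. If $z(\ell)<z'(\ell)$, the gap is at least $2$, and one step cannot reverse the order. ∎

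## 3 Proofs of the Main Lemmas

### 3.1 Optimal Families Can Be Chosen Sign-Normal

*Proof of Lemma 8.* For $\ell\in[n-1]$ and $\varepsilon\in\{+1,-1\}$, define a map $T_\ell^\varepsilon$ on paths as follows. If $z(\ell-1)=z(\ell+1)=h$ and $h\ne0$, replace $z(\ell)$ by $h+\varepsilon\operatorname{sgn}(h)$. Otherwise leave $z$ unchanged.

The map $T=T_\ell^\varepsilon$ preserves endpoints and satisfies $T(-z)=-T(z)$. It also preserves sign sets, because for $\ell\in M$ the value $h$ is even and non-zero.

**Claim 1.** *If $z\le z'$, then $Tz\le Tz'$.*

Only the position $\ell$ needs checking. If $z$ and $z'$ differ at $\ell-1$ or at $\ell+1$, they differ there by at least $2$, and so $(Tz)(\ell)\le(Tz')(\ell)$. If they agree at both positions, then either both paths are unchanged or both receive the same value at $\ell$. This proves the claim.

**Claim 2.** *If $(\mathcal F_i)$ is an optimal left-compressed tuple, then so is the tuple*
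$$\mathcal F_i^\varepsilon=\{z\text{ of type }i:T_\ell^\varepsilon z\in\mathcal F_i\},\qquad i\in[d].$$

These families are left-compressed by Claim 1. If $z+z'\le0$, then $Tz\le T(-z')=-Tz'$. Hence they are compatible by Lemma 7.

The paths of type $i$ with $z(\ell-1)=z(\ell+1)\ne0$ come in pairs that differ only at $\ell$. The map $T_\ell^+$ sends such a pair to one of its members, and $T_\ell^-$ sends it to the other. All remaining paths are fixed by both maps. Thus
$$|\mathcal F_i^+|+|\mathcal F_i^-|=2|\mathcal F_i|\qquad\text{for every }i.$$
Neither new tuple exceeds the optimum, so both attain it. This proves the claim.

Whenever $T_\ell^+$ changes a path, it increases $\sum_x|z(x)|$. So for large $N$, the map
$$S=(T_1^+\circ\cdots\circ T_{n-1}^+)^N$$
sends every path of each type to a path that is fixed by all the maps $T_\ell^+$.

**Claim 3.** *Two paths with the same endpoints and the same sign set, both fixed by all $T_\ell^+$, are equal.*

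Let $z\ne z'$ be two such paths. They never have strictly opposite signs. On $M$ this is the assumption, and at an interior position outside $M$ a non-zero value has the same sign as its two neighbours. After negating both paths or interchanging them if necessary, we can therefore find $\ell$ with $0\le z(\ell)<z'(\ell)$. Choose such an $\ell$ with $z(\ell)$ smallest.

Suppose that $z(\ell')=z(\ell)-1$ for a neighbour $\ell'$ of $\ell$. Then $z(\ell')<z'(\ell')$, so minimality forces $z(\ell')=-1$. This gives $z'(\ell')\ge1$, which is impossible. Hence $z(\ell-1)=z(\ell+1)=z(\ell)+1>0$. But then $T_\ell^+$ changes $z$, a contradiction. This proves the claim.

By Claim 3, $Sz$ depends only on the endpoints and the sign set of $z$. Start from any optimal left-compressed tuple. By repeated use of Claim 2, the families $\{z\text{ of type }i:Sz\in\mathcal F_i\}$ form an optimal left-compressed tuple, and this tuple is sign-normal. ∎

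### 3.2 Comparison of the Two Path Spaces

*Proof of Lemma 11.* We may assume that $p>0$ and $q'>0$. By Lemma 10, $q\ge p>0$. It follows that $c\ge u+1\ge2$ and $n-c\ge v+1$.

Put $J=[c-1]\setminus M$. For $j\in J$, define

- $x_j$, the number of paths in $\Omega$ whose first zero is at $j$ and which have a zero after $c$;
- $y_j$, the number of paths in $\Omega'$ whose last negative position is $j-1$.

We also define

- $q_0$, the number of paths in $\Omega$ with $z(c)=1$ whose last zero is at $c+1$;
- $e$, the number of paths in $\Omega'$ that are positive at $c$ and negative somewhere after $c$.

Then
$$2q=\sum_{j\in J}x_j,\qquad q'=e+\sum_{j\in J}y_j.\tag{2}$$
Lemma 13 in the Appendix gives
$$q_0\ge q/2,\qquad e\le y_{c-1}/8.\tag{3}$$

**Case 1: $b=c$.**

Let $\xi$ be the proportion of paths on $[0,c]$ from $-u$ to $1$ whose sign set is not in $\mathcal H$.

There are $q$ reflection pairs in $\Omega(c,c)$, and $q_0$ of them have their last zero at $c+1$. In such a pair, the path with $z(c)=-1$ has no positive value from $c$ onwards, so its sign set is not in $\mathcal H$. The other path has the same sign set as its restriction to $[0,c]$. Thus $\xi q_0$ of these pairs contribute nothing to $p$. By (3),
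$$p\le(1-\xi/2)\,q.$$

Now consider $z\in\Omega'$ with $z(c)>0$ and $P(z)\notin\mathcal H$. Since $M\cap[c,n]\in\mathcal H$, this path is negative somewhere after $c$, so it is counted by $e$. Moreover, the sign set of its restriction to $[0,c]$ is not in $\mathcal H$.

Fix the part of such a path on $[c,n]$. The possible initial parts run from $-u'\ge-u$ to $z(c)\ge1$. By Lemma 12, a proportion at most $\xi$ of them have their sign set outside $\mathcal H$. Therefore $q'-p'\le\xi e$, and (2) and (3) give
$$p'\ge(1-\xi/8)\,q'.$$
The two bounds imply $pq'\le p'q$.

**Case 2: $b<c$.**

By Lemma 10, and because $M\cap[b,n]\in\mathcal H$,
$$2p\le\sum_{j<b}x_j,\qquad p'\ge\sum_{j<b}y_j.\tag{4}$$
Put $\bar y_{c-1}=y_{c-1}+e$, and $\bar y_j=y_j$ for the other $j\in J$. We claim that
$$x_j\,\bar y_{j'}\le x_{j'}\,\bar y_j\qquad\text{for all } j<j'\text{ in }J.\tag{5}$$

We may assume that the left side is positive. Then $y_{j'}>0$ by (3). Lemma 14 in the Appendix shows that $u\le j<j'\le n-v'$, and that
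$$\frac{y_{j'}}{y_j}\le\Big(\frac89\Big)^{(j'-j)/2}\frac{x_{j'}}{x_j}.$$
Since $\bar y_{j'}\le\frac98y_{j'}$, inequality (5) follows.

Sum (5) over $j<b<j'$, and add $\big(\sum_{j<b}x_j\big)\big(\sum_{j<b}\bar y_j\big)$ to both sides. This yields
$$\Big(\sum_{j<b}x_j\Big)\Big(\sum_{j\in J}\bar y_j\Big)\le\Big(\sum_{j<b}\bar y_j\Big)\Big(\sum_{j\in J}x_j\Big).$$
As $b\le c-2$, we have $\bar y_j=y_j$ for $j<b$. Now (2) and (4) give $pq'\le p'q$. ∎

## 4 Proofs of the Theorems

Under the hypotheses of either theorem, $n>2k_i-t_i$ for all $i$. By Lemma 8, we may fix an optimal sign-normal tuple $(\mathcal F_i)$. Let
$$I=\{i:t_i\ge1,\ \mathcal F_i\ne\emptyset\}.$$
If $I=\emptyset$, then $\mathcal F_i\subseteq\mathcal B_i(m,0)$ for all $i$ and $m$, and both theorems are immediate. So assume that $I\neq\emptyset$.

For $i\in I$, let $\mathcal H_i$ consist of all subsets of $M$ that contain the sign set of a member of $\mathcal F_i$. By Lemma 9, the union of the families $\mathcal H_i$ is intersecting. Put
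$$b_i=\max_{P\in\mathcal H_i}\min P,\qquad c=\max_{i\in I}b_i.$$
Then $M\cap[b_i,n]\in\mathcal H_i$. In particular, $M\cap[c,n]$ belongs to one of these families, so it meets every member of each of them. Thus $\mathcal H_i$ spans $[b_i,c]$. This is the Helly property of the intervals $[\min P,\max P]$.

Lemma 10 now gives
$$|\mathcal F_i|\le|\mathcal A_i(c)|\qquad\text{for all } i\in I.\tag{6}$$

*Proof of Theorem 6.* Every non-empty family has its index in $I$, so the theorem follows from (6). ∎

*Proof of Theorem 4.* For $i\in I$, put $\rho_i=|\mathcal F_i|/|\mathcal A_i(c)|$. By (6), $0<\rho_i\le1$. We first show that
$$\binom n{k_j}-|\mathcal F_j|\ \ge\ \rho_i\left(\binom n{k_j}-|\mathcal A_j(c)|\right)\tag{7}$$
whenever $i\in I$, $t_j\le0$ and $t_i+t_j>0$.

By parity, $t_i+t_j\ge2$. Apply Lemma 11 to $\mathcal H_i$, with $b=b_i$ and
$$u=t_i-1,\quad v=n-(2k_i-t_i+1),\quad u'=1-t_j,\quad v'=n-(2k_j-t_j+1).$$
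We have $u\ge u'\ge1$ and $v,v'\ge3n/4$, as required. The set $\Omega$ consists of the paths of type $i$, so $p/q\ge\rho_i$. The set $\Omega'$ consists of the negatives of the paths of type $j$, so $q'=\binom n{k_j}-|\mathcal A_j(c)|$.

If $z$ has type $j$ and $P(-z)=M\setminus P(z)$ lies in $\mathcal H_i$, then $z\notin\mathcal F_j$ by Lemma 9. Hence the left side of (7) is at least $p'\ge\rho_iq'$. This proves (7).

Choose $\theta$ uniformly from $(0,1)$, and put
$$\tau=\max\big(\{0\}\cup\{t_i:i\in I,\ \rho_i>\theta\}\big).$$
We check that $\mathbb E|\mathcal B_i(c,\tau)|\ge|\mathcal F_i|$ for every index.

- If $i\in I$, then $\mathcal B_i(c,\tau)=\mathcal A_i(c)$ with probability at least $\rho_i$, which suffices.
- If $t_i\ge1$ and $i\notin I$, then $\mathcal F_i$ is empty.
- If $t_j\le0$, then $\mathcal B_j(c,\tau)$ is the complete level unless $t_j+\tau>0$, in which case it is $\mathcal A_j(c)$. This event has probability $\max\{\rho_i:i\in I,\ t_i+t_j>0\}$, where an empty maximum is $0$. So (7) gives the required bound.

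Consequently, some value of $\tau$ satisfies $\sum_i w_i|\mathcal B_i(c,\tau)|\ge\sum_i w_i|\mathcal F_i|$. Since the families $\mathcal B_i(c,\tau)$ are compatible, the theorem follows. ∎

*Proof of Corollary 5.* Put $s=n-t$, so that $n\ge4(s+1)$. A family is $t$-intersecting exactly when any two complements $A,B$ of its members satisfy $|A\cup B|\le s$. Sort the complements by their size $k\in[0,s]$, and put $t_k=2k-s$. The condition then says precisely that these $s+1$ families are compatible.

By Theorem 4, some heaviest family $\mathcal F$ consists of the complements of the members of the families $\mathcal B_k(m,\tau)$. Every $F\in\mathcal F$ has size at least $\max\{t,(n+t-\tau)/2\}$, and satisfies
$$|F|\ge\frac{n+t+\tau}2\qquad\text{or}\qquad |F\cap[m+1,n]|\ge\frac{(n-m)+t}2 .$$
Put $r=\max\{t,\lfloor(n+t-\tau)/2\rfloor\}$. If $n-m\ge t$, then $\mathcal F$ lies in a copy of $\mathcal K(n-m,r)$. Otherwise the second alternative cannot occur, and $\mathcal F\subseteq\mathcal K(t,r)$. This proves the first assertion.

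Now let $f$ be an extreme point. It is the unique maximizer of some linear function with coefficient vector $w$. Deleting levels preserves the $t$-intersecting property, so $f_k=0$ whenever $w_k\le0$.

Let $w^+$ be the positive part of $w$. Every maximizer of $w^+$ becomes $f$ when its coordinates with $w_k\le0$ are set to zero. One such maximizer is the profile of some $\mathcal K(m,r)$. Finally, all vertices of the face maximizing $w^+$ dominate $f$. If $f$ is essential, this face is therefore $\{f\}$, and $f$ is that profile. ∎

## 5 Appendix

We keep the notation and assumptions of Section 3.2. Binomial coefficients outside their natural range are zero. We use the reflection principle and the ballot theorem. The latter states that, for $a\ge1$, there are $\frac aj\binom j{(j-a)/2}$ walks with $j$ steps $\pm1$ that start at $-a$ and first reach $0$ at the last step.

**Lemma 13.** *We have $q_0\ge q/2$ and $e\le y_{c-1}/8$.*

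*Proof.* Put $L=n-c$. For $\beta\in\{v,v'\}$ and odd $x$, the number of paths on $[c,n]$ from $x$ to $\beta$ is
$$R_\beta(x)=\binom Li,\qquad i=\frac{L-\beta+x}2.$$
Since $\beta\ge3n/4\ge3(L+1)/4$, we have $8i\le L+1$ when $x\le1$. Hence
$$R_\beta(x-2)\le\tfrac17R_\beta(x)\qquad\text{for odd }x\le1.\tag{8}$$
All sums below are over odd $h\ge1$.

Let $\lambda(h)$ count the paths on $[0,c]$ from $-u$ to $h$. By unimodality of the binomial coefficients, $\lambda(h)\le\lambda(1)$. So (8) gives
$$q=\sum_h\lambda(h)R_v(-h)\le\tfrac76\lambda(1)R_v(-1).$$
With $i=(L-v-1)/2\le L/8$, the ballot theorem gives
$$q_0=\lambda(1)\frac v{L-1}\binom{L-1}i=\lambda(1)\,\frac v{L-1}\cdot\frac{L-i}L\,R_v(-1)\ge\frac34\cdot\frac78\,\lambda(1)R_v(-1).$$
Thus $q_0\ge\frac9{16}q$.

Next, let $W$ count the paths on $[0,c-2]$ from $-u'$ to $-1$. Since $-u'\le-1$, there are at most $W$ paths on this interval from $-u'$ to any given value $x\ge-1$. So there are at most $4W$ paths on $[0,c]$ from $-u'$ to any given $h\ge1$. By reflection, $R_{v'}(-2-h)$ paths on $[c,n]$ from $h$ to $v'$ visit $-1$. Using (8), we obtain
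$$e\le4W\sum_hR_{v'}(-2-h)\le\tfrac2{21}WR_{v'}(1)$$
and
$$y_{c-1}=W\big(R_{v'}(1)-R_{v'}(-3)\big)\ge\tfrac{48}{49}WR_{v'}(1).$$
Therefore $e\le\frac7{72}y_{c-1}\le\frac18y_{c-1}$. ∎

**Lemma 14.** *For $j\in J$, we have $x_j>0$ if and only if $j\ge u$, and $y_j>0$ if and only if $u'\le j\le n-v'$. If $j,j+2\in J$ and $u\le j\le n-v'-2$, then*
$$\frac{y_{j+2}}{y_j}\le\frac89\cdot\frac{x_{j+2}}{x_j}.$$

*Proof.* Let $g_j$ count the paths on $[j,n]$ from $0$ to $-v$ that have a zero after $c$. Let $\varphi(L)$ count the non-negative walks of length $L$ from $0$ to $v'$. Then
$$x_j=\frac uj\binom j{(j-u)/2}g_j,\qquad y_j=\binom{j-1}{(j-u')/2}\varphi(n-j).\tag{9}$$

Splitting at the last zero gives
$$g_j=\sum_{\ell>c,\ \ell\notin M}\binom{\ell-j}{(\ell-j)/2}\gamma_\ell,$$
where the numbers $\gamma_\ell\ge0$ do not depend on $j$. They are not all zero, since $q>0$. Thus $g_j>0$, and the positivity statements follow from (9). The same formula gives $g_j\le4g_{j+2}$.

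For $j$ in the stated range, put
$$\kappa=\frac{4j(j+1)}{(j+2)^2-u^2}.$$
By (9),
$$\frac{x_{j+2}}{x_j}=\kappa\,\frac{g_{j+2}}{g_j}\ge\frac\kappa4.\tag{10}$$
Since $j+u'\ge2$ and $u'\le u$, we also have
$$\binom{j+1}{(j-u')/2+1}\Big/\binom{j-1}{(j-u')/2}=\frac{j+2+u'}{j+u'}\cdot\frac{4j(j+1)}{(j+2)^2-u'^2}\le2\kappa.\tag{11}$$

Finally, put $L=n-j$ and $i=(L-v')/2\ge1$. By reflection, $\varphi(L)=\binom Li-\binom L{i-1}$, and hence
$$\frac{\varphi(L)}{\varphi(L-2)}=\frac{L(L-1)}{i(L-i+1)}.$$
From $v'\ge3(L+1)/4$ we get $L=8i+a$ with $a\ge3$. Then
$$L(L-1)-9i(L-i+1)=i^2+(7a-17)i+a^2-a>0,$$
so $\varphi(L-2)\le\varphi(L)/9$. Together with (9) and (11), this gives $y_{j+2}/y_j\le2\kappa/9$. Comparing with (10) completes the proof. ∎
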